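\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}[theorem]{Claim}

\title{Fujita's conjecture on vertex-disjoint stars in $K_{1,r}$-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fujita conjectured that every graph with no induced $K_{1,r}$, minimum degree at
least $t$ and more than $(k-1)(t(r-1)+1)$ vertices contains $k$ vertex-disjoint
copies of $K_{1,t}$. We show that the conjecture is true for $r\ge t+1$ and
false for $3\le r\le t-o(t)$, and we find the unique extremal graph for
$r\ge t+2$. The upper bound comes from deleting stars greedily, and the
counterexamples are regular graphs of diameter two.
\end{abstract}

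\section{Introduction}

A basic problem of extremal graph theory is to find degree conditions which force
many vertex-disjoint copies of a given graph. The model results are the theorem
of Corr\'adi and Hajnal \cite{CH} for cycles and the theorem of Hajnal and
Szemer\'edi \cite{HS} for cliques. For the star $K_{1,t}$, Egawa and Ota
\cite{EO}, Ota \cite{Ota} and Chiba \cite{Chiba} studied how many vertices are
needed for minimum degree $k+t-1$ to force $k$ disjoint copies. In general graphs
the minimum degree must grow with $k$, as complete bipartite graphs show.

Throughout the paper, graphs are finite and simple, and a graph is
\emph{$K_{1,r}$-free} if it has no \emph{induced} subgraph isomorphic to
$K_{1,r}$. In such graphs much weaker degree conditions suffice. Sumner
\cite{Sumner} and Las Vergnas \cite{LV} proved that every connected
$K_{1,3}$-free graph of even order has a perfect matching. Disjoint cycles in
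$K_{1,r}$-free graphs were studied by Chen, Markus and Schelp \cite{CMS} and by
Faudree, Gould and Jacobson \cite{FGJ}. For stars, Fujita \cite{Fujita06} showed
that every sufficiently large $K_{1,r}$-free graph with minimum degree at least
$t$ contains $k$ vertex-disjoint copies of $K_{1,t}$. These copies need not be
induced. The question is how large the graph has to be.

For a graph $G$, we write $|G|$ for its order and $\delta(G)$ for its minimum
degree. We write $kG$ for the union of $k$ vertex-disjoint copies of $G$, and
$G_1+G_2$ for the join of $G_1$ and $G_2$. The natural construction for our
problem is
$$H(k,r,t):=(k-1)\bigl(K_1+(r-1)K_t\bigr).$$
This graph is $K_{1,r}$-free, has minimum degree $t$, and has
$(k-1)(t(r-1)+1)$ vertices. In each component, every copy of $K_{1,t}$ uses the
vertex of $K_1$. Hence $H(k,r,t)$ does not contain $kK_{1,t}$. In 2008, Fujita
conjectured that no larger example exists.

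\begin{conjecture}\cite{Fujita08}\label{conj}
Let $k\ge2$, $r\ge3$ and $t\ge2$. If $G$ is a $K_{1,r}$-free graph with
$\delta(G)\ge t$ and
$$|G|\ge (k-1)\bigl(t(r-1)+1\bigr)+1,$$
then $G$ contains $kK_{1,t}$.
\end{conjecture}

Fujita \cite{Fujita06} proved the case $t=2$. The cases $t=3$ and $r=t=4$ are
due to Jiang and Yan \cite{JY} and to Jiang, Li and Yan \cite{JLY}. For general
$t$, the strongest result that we know of is due to Jiang, Chiba, Fujita and Yan.

\begin{theorem}\cite{JCFY}\label{thm:JCFY}
Let $k\ge2$ and $t\ge3$. Conjecture~\ref{conj} holds for $r\ge2t-1$. For every
$r\ge6$, its conclusion holds under the stronger assumption
$$|G|\ge(k-1)\bigl(t(r-1)+1+(t-1)(t-2)\bigr)+1.$$
\end{theorem}

In this paper we show that Conjecture~\ref{conj} is false in general, and that
it changes from false to true at $r=(1+o(1))t$. Our first result improves both
parts of Theorem~\ref{thm:JCFY}.

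\begin{theorem}\label{thm:true}
Let $k\ge2$, $r\ge3$ and $t\ge2$. Let $G$ be a $K_{1,r}$-free graph with
$\delta(G)\ge t$ which does not contain $kK_{1,t}$. Then
$$|G|\le(k-1)\max\{t(r-1)+1,\ t^2+1\}.$$
In particular, Conjecture~\ref{conj} is true for $r\ge t+1$. Moreover, if
$r\ge t+2$ and equality holds, then $G\cong H(k,r,t)$.
\end{theorem}

Uniqueness can fail for $r=t+1$. For example, $k-1$ disjoint copies of the
Petersen graph attain the bound when $t=3$ and $r=4$. Our second result shows
that the condition $r\ge t+1$ is asymptotically best possible.

\begin{theorem}\label{thm:false}
There is an absolute constant $t_0$ such that, for all $k\ge2$ and $r\ge3$, the
statement of Conjecture~\ref{conj} is false in each of the following cases:
\begin{enumerate}
\item[(a)] $t\ge4r-7$;
\item[(b)] $t\ge t_0$ and $r\le t-12t^{0.525}$;
\item[(c)] $t\ge t_0$, $t-2$ is a power of two, and $r\le t-2$.
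\end{enumerate}
\end{theorem}

For the values of $t$ in (c), the two theorems decide every $r$ except $t-1$ and
$t$. For other large $t$, they leave the values $t-12t^{0.525}<r\le t$
undecided. Our constructions also show that the term $t^2+1$ in
Theorem~\ref{thm:true} is best possible up to a factor of $4$ for all
$3\le r\le t$. It is asymptotically best possible when
$(1/2+\varepsilon)t\le r\le t$ for a fixed $\varepsilon>0$.

Here is an outline of the proofs. The condition $\delta(G)\ge t$ is destroyed
when a star is deleted, so we drop it and count the vertices of degree at least
$t$. We then look for a star whose deletion decreases this count only a little.
If some vertex has many neighbors of degree at most $t$, then Tur\'an's theorem
gives such a star (Lemma~\ref{lem:many}). Otherwise we delete edges until a good
star can be found directly (Lemma~\ref{lem:few}). These two cases give the two
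terms in Theorem~\ref{thm:true}. For Theorem~\ref{thm:false}, we use the fact
that a $t$-regular graph of diameter two does not contain $2K_{1,t}$. We build
large graphs of this kind in which every neighborhood is covered by few cliques.

\section{Auxiliary lemmas for deleting stars and for regular graphs}

Fix an integer $t\ge2$. We write $d_G(v)$, $N_G(v)$ and $N_G[v]$ for the degree,
the neighborhood and the closed neighborhood of a vertex $v$ in $G$. A vertex is
\emph{small} if its degree is at most $t$, and \emph{large} otherwise. A
\emph{$t$-star} of $G$ is the vertex set of a copy of $K_{1,t}$ in $G$. Let
$\nu(G)$ be the maximum number of pairwise disjoint $t$-stars of $G$.

For $S\subseteq V(G)$, define
$$W(G)=\{v\in V(G):d_G(v)\ge t\},\qquad L_G(S)=W(G)\setminus W(G-S).$$
Since $W(G-S)\subseteq W(G)$, we have
\begin{equation}\label{eq:loss}
|W(G)|=|W(G-S)|+|L_G(S)|.
\end{equation}
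If $y\in L_G(S)\setminus S$, then $d_G(y)\ge t$ and $d_{G-S}(y)\le t-1$. Hence
\begin{equation}\label{eq:nbrs}
|N_G(y)\cap S|\ge d_G(y)-t+1\ge1\qquad\text{for all }y\in L_G(S)\setminus S.
\end{equation}
In particular, a large vertex of $L_G(S)\setminus S$ has at least two neighbors
in $S$.

We begin with stars whose leaves are all small.

\begin{lemma}\label{lem:basic}
Let $h$ be a vertex of a graph $G$, and let $P$ be the set of small neighbors of
$h$. If $A\subseteq P$, $|A|=t$ and $S=A\cup\{h\}$, then
$$|L_G(S)|\le1+|P|+\sum_{v\in A}\bigl(t-1-d_{G[P]}(v)\bigr).$$
\end{lemma}

\begin{proof}
Let $y\in L_G(S)\setminus(P\cup\{h\})$. If $y$ has no neighbor in $A$, then
\eqref{eq:nbrs} shows that $y$ is adjacent to $h$ and $d_G(y)=t$. Then $y\in P$,
a contradiction. So $y$ has a neighbor in $A$. Each $v\in A$ is small and
adjacent to $h$, and hence has at most $t-1-d_{G[P]}(v)$ neighbors outside
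$P\cup\{h\}$. The bound follows.
\end{proof}

To apply this bound, we need many edges inside $P$. We use Tur\'an's theorem in
its complementary form.

\begin{theorem}\cite{Turan}\label{thm:turan}
Let $F$ be a graph on $p\ge1$ vertices with independence number at most $a$.
Then the average degree of $F$ is at least $p/a-1$. If equality holds, then $F$
is a disjoint union of $a$ cliques of equal order.
\end{theorem}

The next lemma is the only place in the proof of the upper bound where induced
stars matter. Its first assertion is a standard property of $K_{1,r}$-free
graphs; compare the bound on induced subgraphs of small maximum degree in
\cite{CDHP}.

\begin{lemma}\label{lem:many}
Let $G$ be a $K_{1,r}$-free graph, and let $h$ be a vertex with exactly $p\ge t$
small neighbors. Then $p\le t(r-1)$, and $G$ has a $t$-star $S$ with
\begin{equation}\label{eq:many}
|L_G(S)|\le t^2+1+\frac{p}{r-1}\,(r-1-t).
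\end{equation}
Moreover, if $p=t(r-1)$, then the component of $G$ containing $h$ is isomorphic
to $K_1+(r-1)K_t$.
\end{lemma}

\begin{proof}
Let $P$ be the set of small neighbors of $h$, let $F=G[P]$, and let $\bar d$ be
the average degree of $F$. Every vertex of $F$ has degree at most $t-1$ in $F$.
Since $G$ is $K_{1,r}$-free, $F$ has independence number at most $r-1$. By
Theorem~\ref{thm:turan},
\begin{equation}\label{eq:avg}
\frac p{r-1}-1\le\bar d\le t-1.
\end{equation}
So $p\le t(r-1)$.

Let $A$ consist of $t$ vertices of largest degree in $F$, and put
$S=A\cup\{h\}$. Then $\sum_{v\in A}d_F(v)\ge t\bar d$. By Lemma~\ref{lem:basic}
and \eqref{eq:avg},
$$|L_G(S)|\le1+p+t(t-1)-t\left(\frac p{r-1}-1\right)
=t^2+1+\frac p{r-1}\,(r-1-t).$$

Now suppose that $p=t(r-1)$. Then equality holds throughout \eqref{eq:avg}, and
Theorem~\ref{thm:turan} gives $F\cong(r-1)K_t$. As the vertices of $P$ are small,
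they have no neighbor outside $P\cup\{h\}$. If $h$ had a neighbor $w\notin P$,
then $h$, $w$ and one vertex from each component of $F$ would induce $K_{1,r}$.
Hence $P\cup\{h\}$ induces a component isomorphic to $K_1+(r-1)K_t$.
\end{proof}

We turn to graphs in which every vertex has few small neighbors. The following
lemma is stated for all graphs, because its proof deletes edges and may thereby
create induced stars.

\begin{lemma}\label{lem:few}
Let $G$ be a graph with $W(G)\ne\emptyset$ in which every vertex has at most $t$
small neighbors. Then $G$ has a $t$-star $S$ with $|L_G(S)|\le t^2+1$.
\end{lemma}

\begin{proof}
We use induction on the number of edges. If some vertex has exactly $t$ small
neighbors, then Lemma~\ref{lem:basic} gives a $t$-star $S$ with
$|L_G(S)|\le1+t+t(t-1)=t^2+1$. So assume that every vertex has at most $t-1$
small neighbors.

Suppose that some vertex $u$ has degree at least $t+2$. Then $u$ has a large
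neighbor $v$. Put $G'=G-uv$. We have $d_{G'}(u)\ge t+1$ and $d_{G'}(v)\ge t$.
Thus $W(G')=W(G)$, and $v$ is the only vertex which can be large in $G$ and small
in $G'$. It follows that every vertex of $G'$ has at most $t$ small neighbors. By
induction, $G'$ has a $t$-star $S$ with $|L_{G'}(S)|\le t^2+1$. This is also a
$t$-star of $G$. Since $W(G'-S)\subseteq W(G-S)$, we have
$L_G(S)\subseteq L_{G'}(S)$, and we are done.

We may therefore assume that every large vertex has degree exactly $t+1$.
Suppose that some vertex $z$ has degree exactly $t$, and let $S=N_G[z]$. Let each
$y\in L_G(S)\setminus S$ divide one unit of charge equally among its neighbors in
$S$. All these neighbors lie in $N_G(z)$. By \eqref{eq:nbrs}, there is at least
one of them, and if $y$ is large then each receives at most $1/2$ from $y$.

A small vertex of $N_G(z)$ has at most $t-1$ neighbors other than $z$, so it
receives at most $t-1$. A large vertex of $N_G(z)$ has exactly $t$ neighbors
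other than $z$. Since $z$ is small, at most $t-2$ of them are small. So this
vertex receives at most $(t-2)+2\cdot\frac12=t-1$. Consequently,
$$|L_G(S)|\le|S|+t(t-1)=t^2+1.$$

Finally, suppose that no vertex has degree exactly $t$. Then all vertices of
$W(G)$ are large. Since $W(G)\ne\emptyset$, there is a $t$-star $S$. At most
$(t+1)^2-2t=t^2+1$ edges join $S$ to $V(G)\setminus S$. By \eqref{eq:nbrs}, each
vertex of $L_G(S)\setminus S$ is incident with at least two of them. Hence
$$|L_G(S)|\le t+1+\left\lfloor\frac{t^2+1}2\right\rfloor\le t^2+1,$$
because $t+1\le\lceil(t^2+1)/2\rceil$ for $t\ge2$.
\end{proof}

The remaining lemmas are used for the counterexamples. For a graph $G$, let
$\theta(G)$ be the least integer such that every closed neighborhood in $G$ is
the union of at most $\theta(G)$ cliques. If $\theta(G)\le r-1$, then $G$ is
$K_{1,r}$-free.

\begin{lemma}\label{lem:diam}
Suppose that there is a $t$-regular graph $G$ of diameter at most two with
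$\theta(G)\le r-1$ and $|G|\ge t(r-1)+2$. Then the statement of
Conjecture~\ref{conj} is false for $r$, $t$ and every $k\ge2$.
\end{lemma}

\begin{proof}
Since $G$ is $t$-regular, its $t$-stars are its closed neighborhoods. Any two of
them meet, as the diameter is at most two. So $\nu((k-1)G)=k-1$. The graph
$(k-1)G$ is $K_{1,r}$-free and $t$-regular, and its order is at least
$(k-1)(t(r-1)+2)>(k-1)(t(r-1)+1)$.
\end{proof}

Our graphs will at first be only nearly regular. We make them regular by a
standard switching argument, as in the work of Erd\H os and Sachs \cite{ES}.

\begin{lemma}\label{lem:regular}
Let $m$ be a positive integer, and let $H$ be a graph such that $t|H|$ is even
and $t-m\le d_H(v)\le t$ for all $v\in V(H)$. Suppose that more than $2t(m+1)$
vertices of $H$ have degree less than $t$. Then $H$ is a spanning subgraph of a
$t$-regular graph $G$ with $\theta(G)\le\theta(H)+m$.
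\end{lemma}

\begin{proof}
Among the graphs on $V(H)$ which contain $H$ and have maximum degree at most $t$,
choose $G$ with the most edges. Call the edges of $E(G)\setminus E(H)$
\emph{new}. Each vertex is incident with at most $m$ new edges, so
$\theta(G)\le\theta(H)+m$.

Suppose that $G$ is not $t$-regular. Then $\sum_w(t-d_G(w))$ is positive and
even. So there are vertices $u,v$ of degree less than $t$ such that either
$u\ne v$, or $u=v$ and $d_G(u)\le t-2$. Put $X=N_G[u]\cup N_G[v]$. Since
$|X|\le2t$, at most $2t(m+1)$ vertices lie in $X$ or are joined to $X$ by a new
edge. Choose any other vertex $x$ with $d_H(x)<t$. Then $d_G(x)=t$, since
otherwise we could add the edge $ux$. Hence there is a new edge $xy$, and
$y\notin X$. Replacing $xy$ by $ux$ and $vy$ contradicts the choice of $G$.
\end{proof}

The starting point for our constructions is the polarity graph of Erd\H os,
R\'enyi and S\'os \cite{ERS} and Brown \cite{Brown}. Some neighborhoods in that
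graph are independent sets, so we add a few edges at each vertex. The details are
given in Appendix~\ref{app}.

\begin{lemma}\label{lem:polarity}
For every prime power $q\ge8$, there is a graph $B_q$ of diameter at most two on
$q^2+q+1$ vertices such that all degrees lie between $q$ and $q+3$, and
$\theta(B_q)\le q/2+7$. Moreover, if $q$ is even, then all degrees are at most
$q+2$, and at least $7(q+1)$ vertices have degree $q+1$.
\end{lemma}

To choose $q$, we use the theorem of Baker, Harman and Pintz on gaps between
primes.

\begin{theorem}\cite{BHP}\label{thm:primes}
For every sufficiently large real $x$, the interval $[x-x^{0.525},x]$ contains a
prime.
\end{theorem}

\section{Proofs of the main theorems}

We first treat $r\ge t+1$, then $r\le t$, and finally the case of equality in
Theorem~\ref{thm:true}.

\subsection{The case \texorpdfstring{$r\ge t+1$}{r at least t+1}}

We prove a stronger statement, with no assumption on the minimum degree.

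\begin{claim}\label{clm:W}
Let $r\ge t+1$. Every $K_{1,r}$-free graph $G$ satisfies
$$|W(G)|\le\bigl(t(r-1)+1\bigr)\,\nu(G).$$
\end{claim}

\begin{proof}
We use induction on $|G|$. The assertion is clear if $W(G)=\emptyset$, so assume
that $W(G)\ne\emptyset$. We show that $G$ has a $t$-star $S$ with
$|L_G(S)|\le t(r-1)+1$. If every vertex has at most $t$ small neighbors, this
follows from Lemma~\ref{lem:few}, because $t\le r-1$. Otherwise some vertex has
$p>t$ small neighbors. By Lemma~\ref{lem:many}, $p\le t(r-1)$. Since
$r-1-t\ge0$, the $t$-star in \eqref{eq:many} satisfies
$$|L_G(S)|\le t^2+1+t(r-1-t)=t(r-1)+1.$$

The graph $G-S$ is $K_{1,r}$-free, and $\nu(G-S)\le\nu(G)-1$. By \eqref{eq:loss}
and the induction hypothesis,
$$|W(G)|\le\bigl(t(r-1)+1\bigr)(\nu(G)-1)+t(r-1)+1,$$
as required.
\end{proof}

Let $G$ be as in Theorem~\ref{thm:true}. Then $W(G)=V(G)$ and $\nu(G)\le k-1$.
Hence Claim~\ref{clm:W} gives $|G|\le(k-1)(t(r-1)+1)$.

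\subsection{The case \texorpdfstring{$r\le t$}{r at most t}}

Here every $K_{1,r}$-free graph is also $K_{1,t+1}$-free. So the preceding case
gives $|G|\le(k-1)(t^2+1)$, and the inequality in Theorem~\ref{thm:true} is
proved. We now prove Theorem~\ref{thm:false}. In each of its three cases, it
suffices to find a graph as in Lemma~\ref{lem:diam}.

Let $R(a,b)$ be the rook's graph. Its vertices are the cells of an $a\times b$
array, and two cells are adjacent if they share a row or a column. It is
$(a+b-2)$-regular, has diameter at most two, and satisfies
$\theta(R(a,b))\le2$. Take $a=\lfloor t/2\rfloor+1$ and $b=\lceil t/2\rceil+1$.
Then $R(a,b)$ is $t$-regular and has $\lfloor t^2/4\rfloor+t+1$ vertices. If
$t\ge4r-7$, then $t\ge5$ and
$$\frac{t^2}4\ge t(r-2)+\frac t4\ge t(r-2)+1.$$
So $|R(a,b)|\ge t(r-1)+2$, which proves (a). For example, $R(3,4)$ is a
counterexample for $(k,r,t)=(2,3,5)$.

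For larger $r$ we use products, a familiar tool for building graphs of given
degree and diameter (see \cite{MS}). The \emph{strong product} $F\boxtimes J$ has
vertex set $V(F)\times V(J)$, and the closed neighborhood of $(x,y)$ is
$N_F[x]\times N_J[y]$. If $F$ and $J$ have diameter at most two, then so does
$F\boxtimes J$. Since a product of two cliques is a clique,
$\theta(F\boxtimes J)\le\theta(F)\theta(J)$. We take $J$ from the following
table. Each of these graphs has odd order, has diameter at most two, and is
$(D-1)$-regular.
$$
\begin{array}{c|ccc|cc}
J&|J|&D&\theta(J)&\theta(J)/(2D)&|J|/D^2\\ \hline
R(3,3)&9&5&2&1/5&9/25\\
C_5&5&3&2&1/3&5/9\\
K_1&1&1&1&1/2&1
\end{array}
$$

\begin{claim}\label{clm:product}
Let $t$ be sufficiently large, let $m=\lfloor6t^{0.525}\rfloor$, and let $J$ and
$D$ be as in the table. Then there is a $t$-regular graph $G$ of diameter at most
two with
$$\theta(G)\le\frac{\theta(J)}{2D}\,t+m+14
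\qquad\text{and}\qquad
|G|\ge\frac{|J|}{D^2}\,t(t-2m)+2.$$
\end{claim}

\begin{proof}
Apply Theorem~\ref{thm:primes} with $x=t/D-5$. Since $D\le5$ and
$25+5t^{0.525}\le m$ for large $t$, we obtain a prime $q\ge8$ with
$$t-m\le Dq\le t-5D.$$
Choose a vertex $v$ of $B_q\boxtimes J$. Form $H$ from $B_q\boxtimes J$ by adding
a vertex $v'$ adjacent to $v$ and to all neighbors of $v$. Then $H$ has diameter
at most two. Every clique containing $v$ can be extended by $v'$, so
$$\theta(H)\le\theta(J)\left(\frac q2+7\right)\le\frac{\theta(J)}{2D}\,t+14.$$
By Lemma~\ref{lem:polarity}, every vertex $w$ of $H$ satisfies
$$t-m\le(q+1)D-1\le d_H(w)\le(q+4)D<t.$$
The order $|H|=|J|(q^2+q+1)+1$ is even, and
$$|H|\ge|J|q^2+2\ge\frac{|J|}{D^2}(t-m)^2+2\ge\frac{|J|}{D^2}\,t(t-2m)+2.$$
In particular, $|H|>2t(m+1)$ for large $t$. Now Lemma~\ref{lem:regular} gives the
required graph, since adding edges does not increase the diameter.
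\end{proof}

By Claim~\ref{clm:product} and Lemma~\ref{lem:diam}, the conjecture fails
whenever $t$ is large and $r-1$ lies in one of the intervals
$$\left[\frac t5+m+14,\ \frac9{25}(t-2m)\right],\quad
\left[\frac t3+m+14,\ \frac59(t-2m)\right],\quad
\left[\frac t2+m+14,\ t-2m\right].$$
We have $m=o(t)$, $\frac15<\frac14$, $\frac13<\frac9{25}$ and $\frac12<\frac59$.
So these intervals cover $[t/4,\,t-2m]$ for large $t$. If $r-1\le t/4$, then (a)
applies. Since $2m\le12t^{0.525}$, this proves (b).

For (c), let $q=t-2$ be a large power of two, and let $r\le t-2$. By (b), we may
assume that $r>t-12t^{0.525}$. All degrees of $B_q$ lie between $t-2$ and $t$,
and at least $7(q+1)>6t$ vertices have degree less than $t$. Since $t$ is even,
Lemma~\ref{lem:regular} applies with $m=2$. It gives a $t$-regular graph $G$ of
diameter at most two with $\theta(G)\le q/2+9\le r-1$ and
$$|G|=q^2+q+1=t(t-3)+3\ge t(r-1)+2.$$
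This proves Theorem~\ref{thm:false}.\qed

\subsection{Characterization of the extremal graph}

Let $r\ge t+2$, and let $G$ be as in Theorem~\ref{thm:true}, with
$|G|=(k-1)(t(r-1)+1)$. By Claim~\ref{clm:W}, every component $C$ of $G$ satisfies
$|C|\le(t(r-1)+1)\,\nu(C)$. The numbers $\nu(C)$ have sum $\nu(G)\le k-1$. Hence
equality holds for every component.

Fix a component $C$, and let $S$ be any $t$-star of $C$. We have $W(C)=V(C)$ and
$\nu(C-S)\le\nu(C)-1$. By \eqref{eq:loss} and Claim~\ref{clm:W} applied to $C-S$,
\begin{equation}\label{eq:tight}
|L_C(S)|=|C|-|W(C-S)|\ge t(r-1)+1>t^2+1.
\end{equation}
So Lemma~\ref{lem:few} shows that some vertex of $C$ has $p>t$ small neighbors.
Comparing \eqref{eq:many} with \eqref{eq:tight}, we get
$$\frac p{r-1}\,(r-1-t)\ge t(r-1-t).$$
Since $r-1-t>0$, it follows that $p\ge t(r-1)$. By Lemma~\ref{lem:many},
$p=t(r-1)$ and $C\cong K_1+(r-1)K_t$. This holds for every component, and so
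$G\cong H(k,r,t)$. This proves Theorem~\ref{thm:true}.\qed

\appendix
\section{Detailed construction of the graph \texorpdfstring{$B_q$}{Bq}}\label{app}

This appendix contains the proof of Lemma~\ref{lem:polarity}. Let $q\ge8$ be a
prime power.

\subsection{The polarity graph}

The points of the projective plane of order $q$ are the one-dimensional subspaces
of $\mathbb F_q^3$, and we represent them by nonzero vectors. Put
$x\cdot y=x_1y_1+x_2y_2+x_3y_3$. For a point $x$, the set
$x^\perp=\{y:x\cdot y=0\}$ is a line with $q+1$ points. If $x\ne y$, then
$x^\perp$ and $y^\perp$ meet in exactly one point. A point $x$ is \emph{absolute}
if $x\in x^\perp$.

The polarity graph $E_q$ has the $q^2+q+1$ points as its vertices, and the
neighborhood of $x$ is $x^\perp\setminus\{x\}$. Absolute points have degree $q$,
and all other points have degree $q+1$. For $x\ne y$, the point of
$x^\perp\cap y^\perp$ lies in both closed neighborhoods. So $E_q$ has diameter at
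most two.

If $q$ is odd, then the absolute points form a nondegenerate conic, and every
line contains at most two of them. If $q$ is even, put $c=(1,1,1)$. Then
$x\cdot x=(x\cdot c)^2$, so the absolute points form the line $c^\perp$, and $c$
is not absolute. In this case, for $x\ne c$, the line $x^\perp$ contains exactly
one absolute point. Hence such a point $x$ has at most one absolute neighbor, and
has none if it is itself absolute.

\subsection{The added edges}

For an absolute point $a$, put $U_a=N_{E_q}(a)$ if $q$ is odd, and
$U_a=N_{E_q}(a)\setminus\{c\}$ if $q$ is even. In each $U_a$, choose
$\lfloor q/2\rfloor-4$ disjoint pairs, and make each pair adjacent. If $q$ is
even, also add a cycle through the $q+1$ absolute points. Let $B_q$ be the
resulting graph. It has diameter at most two.

If $q$ is odd, then each point lies in at most two of the sets $U_a$. So it gains
at most two edges, and all degrees lie between $q$ and $q+3$.

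If $q$ is even, then the sets $U_a$ are pairwise disjoint and contain no absolute
point. So each absolute point gains two edges, and every other point gains at
most one. Thus all degrees are at most $q+2$. Each of the $q+1$ sets $U_a$ has
$(q-1)-(q-8)=7$ unpaired points, and these have degree $q+1$.

\subsection{Covering the neighborhoods by cliques}

Every vertex $v$ has gained at most two neighbors. So it suffices to cover
$N_{E_q}[v]$ by at most $q/2+5$ cliques of $B_q$ contained in $N_{E_q}[v]$.

If $v$ is absolute, then the chosen pairs in $U_v$ and the remaining single
points partition $N_{E_q}(v)$ into
$q-(\lfloor q/2\rfloor-4)\le q/2+5$ cliques, and we add $v$ to each of them. If
$q$ is even and $v=c$, then we use $q/2$ disjoint edges of the added cycle and
one single point in the same way.

In all other cases, $N_{E_q}(v)=v^\perp$, and this line contains at most two
absolute points. For $x\in v^\perp$, let $x^*$ be the unique point of
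$x^\perp\cap v^\perp$. The map $x\mapsto x^*$ is an involution of $v^\perp$, and
$x^*=x$ exactly when $x$ is absolute. So it has at most $(q+3)/2$ orbits. Each
set $\{v,x,x^*\}$ is a clique, and these sets cover $N_{E_q}[v]$. Therefore
$\theta(B_q)\le q/2+7$, and Lemma~\ref{lem:polarity} follows.\qed

\end{document}
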